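\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{Short-range scattering on complete flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a complete flat manifold whose holonomy group has closure of dimension $p$, we prove that the wave operators are complete for potentials decaying like $r^{-\alpha}$ with $\alpha>(2p+2)/(p+2)$, and we show that this exponent is optimal for every $p\geq1$. In particular, asymptotic completeness can fail for short-range potentials. For quotients by a screw motion whose rotational part fixes three complex directions, we show that it holds for all short-range potentials exactly when the vector of rotation angles is rational or Liouville.
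\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected complete noncompact manifold, $H_0=\Delta_X\geq0$ its Laplacian, $r$ the distance to a compact set, and $H=H_0+V$ with $V$ real and
\begin{equation}\label{decay}
|V|\leq C\cjg r\cjd^{-\alpha}.
\end{equation}
The wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ are \emph{complete} if their range is the absolutely continuous subspace of $H$. In Euclidean space they exist and are complete for all \emph{short-range} potentials, i.e.\ for $\alpha>1$, by the work of Kato-Kuroda \cite{KK}, Agmon \cite{Ag} and Enss \cite{En}. The same threshold has since been found in many geometries. We mention De Bi\`evre-Hislop-Sigal \cite{DHS}, Ito-Nakamura \cite{IN} and Ito-Skibsted \cite{IS} for expanding ends, Richard-Tiedra de Aldecoa \cite{RT} for cylindrical ends, and Briet-Kova\v r\'\i k-Raikov \cite{BKR} for twisted tubes. For general ends one has trace class criteria, see M\"uller-Salomonsen \cite{MS} and Hempel-Post-Weder \cite{HPW}, which require the perturbation to be integrable. In the other direction, Yafaev showed that completeness can be destroyed by a time-dependent well \cite{Ya1}, or by a static potential which decays slowly in some directions \cite{Ya2}.

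The short-range theories rely on the thresholds of $H_0$ forming a small closed set. This already fails for flat manifolds: if the holonomy group is infinite, as for the quotient of $\rr^3$ by an irrational screw motion, the thresholds are dense in $[0,\infty)$. Such manifolds occur as cross-sections of hyperbolic cusps, and in that context their Laplacian was diagonalized by Guillarmou-Mazzeo \cite{GM}; see also Borthwick-Guillarmou \cite{BG}. The wave operators exist for all $\alpha>1$. To our knowledge, completeness has been available only in the trace class range $\alpha>d$, where $r^d$ is the volume growth, and it was not known whether the short-range theorem remains true.

We show here that it does not, and we find the exponent which replaces $1$.
\begin{theo}\label{th1}
Let $X$ be a complete noncompact flat manifold, and let $p$ be the dimension of the closure of its holonomy group. If \eqref{decay} holds with
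\[\alpha>\frac{2p+2}{p+2},\]
then the wave operators exist and are complete.
\end{theo}
For $\theta\in\rr^p$ and $N\geq0$, let $X_{\theta,N}$ be the quotient of $\cc^{p+N}\times\rr$ by the screw motion
\[(y,z)\mapsto(e^{2\pi i\theta_1}y_1,\dots,e^{2\pi i\theta_p}y_p,y_{p+1},\dots,y_{p+N},z+2\pi).\]
Write $|\cdot|_\zz$ for the distance to $\zz^p$, and put
\[\kappa(\theta):=\sup\Big\{\kappa>0;\ \inf_{q\geq1}q^{1/\kappa}|q\theta|_\zz>0\Big\},\qquad\sup\emptyset:=0.\]
Then $\kappa(\theta)\leq p$ by Dirichlet's theorem, with equality for almost all $\theta$ by the Borel-Cantelli lemma. The vectors with $\kappa(\theta)=0$ are the rational and the Liouville ones.
\begin{theo}\label{th2}
Assume that $n_*:=\min(N,2\kappa(\theta)+2)>2$, and let $1<\alpha<2n_*/(n_*+2)$. There is a real $V\in C^\infty(X_{\theta,N})$, which satisfies \eqref{decay} together with all its derivatives, such that $W_+$ and $W_-$ exist but are not complete.
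\end{theo}
\begin{theo}\label{th3}
If $\kappa(\theta)=0$, then the wave operators on $X_{\theta,N}$ are complete for every $N\geq0$ and every short-range potential.
\end{theo}

\subsection{An outline of the proof}
The exponent comes from the following heuristic count. At distance $R$, the potential can deflect a wave only if its transverse speed is at most about $v=R^{1-\alpha}$. The angular momentum of such a wave is at most $Rv$, so its energy is within $v^2$ of one of about $(Rv)^p$ thresholds. These energies fill a set of measure at most $v^2(Rv)^p$, which tends to $0$ when $\alpha>(2p+2)/(p+2)$.

To prove Theorem \ref{th1} we use the decomposition of \cite[\S4]{GM}, and the observation of \cite[\S5]{GM} that accumulating thresholds are compensated by the smallness near the axis of waves with large angular momentum. We need a form of this for polynomial weights, which we obtain with a multiplier of Burq-Planchon-Stalker-Tahvildar-Zadeh \cite{BPST}. It gives a limiting absorption principle on Cantor sets of energies. For Theorem \ref{th3} we use the method of Enss along a sequence of scales at which the holonomy looks finite.

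In the setting of Theorem \ref{th2}, every energy is close to a threshold at every scale, and we build a potential which slows a wave down infinitely many times. It consists of thin gratings, each moving the wave to a channel with a closer threshold. A grating of size $R^{-\alpha}$ can only handle an energy interval of length about $R^{-\alpha}$. We therefore make each grating split its interval into pieces and send them in different directions, so that each energy in a Cantor set of positive measure follows its own branch of a tree of beams. The splitting is done by frequency-selective adiabatic passage, a device familiar from magnetic resonance \cite{TG}.

\subsection{Applications}
Let $\alpha_c(X)$ be the infimum of the $\alpha>1$ for which all potentials satisfying \eqref{decay} have complete wave operators. The three theorems immediately give:
\begin{cor}
\emph{(i)} If $N\geq3$, then $\alpha_c(X_{\theta,N})=1$ if and only if $\theta$ is rational or Liouville.

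\emph{(ii)} If $N\geq2p+2$ and $\kappa(\theta)=p$, in particular for almost every $\theta$, then $\alpha_c(X_{\theta,N})=(2p+2)/(p+2)$.

\emph{(iii)} The smallest exponent in \eqref{decay} which ensures completeness on all flat manifolds is $\alpha=2$.
\end{cor}
For example, if $p=1$ and $\theta$ is the golden mean, short-range completeness fails on the $9$-dimensional manifold $X_{\theta,3}$, and $\alpha_c(X_{\theta,4})=4/3$. Note that Diophantine angles are the bad ones here, whereas they are the good ones for the resonance bounds of \cite{BG}.

We do not determine $\alpha_c$ for each individual manifold. For the quotient of $\rr^3$ by a Diophantine screw motion, for instance, we only obtain $\alpha_c\leq4/3$. We also do not study the critical exponent itself or the singular continuous spectrum.

\subsection{Organization of the paper}
In \S2 we recall the structure of flat manifolds and separate variables. Theorems \ref{th1} and \ref{th3} are proved in \S3 and \S4. In \S5 we construct the potential of Theorem \ref{th2} together with approximate generalized eigenfunctions, and in \S6 we assemble these into a state which does not scatter. The appendix contains two elementary lemmas used in \S5.

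\section{Geometry of complete flat manifolds}
By Bieberbach's theorem \cite[\S5.4]{Ra}, $X=\Gamma\backslash(\rr^d_y\times\rr^k_z)$ with $d\geq1$, where $\Gamma$ preserves $\{y=0\}$ and has a subgroup $\Gamma'$ of finite index acting by
\[(y,z)\mapsto(A_\xi y,z+\xi),\qquad\xi\in\Lambda.\]
Here $\Lambda\subset\rr^k$ is a lattice and $\xi\mapsto A_\xi\in{\rm O}(d)$ is a homomorphism. After replacing $\Lambda$ by a sublattice, the closure of $\{A_\xi\}$ is a torus $\mathbb T$ of dimension $p$. We take $r=|y|$. Functions on $X$ lift to $X'=\Gamma'\backslash\rr^{d+k}$, so estimates on $X'$ for operators built from $H_0$, $V$ and $r$ descend to $X$.

Decompose the spherical harmonics of degree $\ell$ on $\rr^d$ according to the characters $e_m$ of $\mathbb T$, $m\in\zz^p$. Only those with $|m|\leq C\ell$ occur. As in \cite[\S4]{GM}, $L^2(X')$ is the orthogonal sum of \emph{channels} $(\ell,m,b)$ spanned by the functions
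\[f(r)Y(y/r)e^{ib\cdot z},\]
where $Y$ has degree $\ell$ and character $e_m$, and $e_m(A_\xi)e^{ib\cdot\xi}=1$ for all $\xi\in\Lambda$. On a channel, $H_0=\Delta_\ell+|b|^2$, where $\Delta_\ell$ is the Laplacian of $\rr^d$ on harmonics of degree $\ell$. In particular $H_0$ is absolutely continuous. For each $m$, the vector $b$ runs over a translate of a fixed lattice. Hence, if $\mc T_\ell$ is the set of \emph{thresholds} $|b|^2$ of the channels of degree $\ell$,
\begin{equation}\label{count}
\sharp\Big([0,E]\cap\bigcup_{\ell\leq M}\mc T_\ell\Big)\leq C_E(1+M)^p.
\end{equation}
On $X_{\theta,N}$, write $\varphi_i=\arg y_i$ for $i\leq p$. The function $e^{im\cdot\varphi+ibz}$ is invariant exactly when
\begin{equation}\label{quant}
b\in\zz-m\cdot\theta.
\end{equation}

If $g$ lies in one channel and its Fourier transform in $y$ is in $C_0^\infty(\rr^d\setminus0)$, then $\|\one_{r\leq c|t|}e^{-itH_0}g\|=O(|t|^{-\infty})$ for some $c>0$. By Cook's method, $W_\pm$ therefore exist for $\alpha>1$. By density,
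\begin{equation}\label{ballistic}
\|\one_{r\leq R}e^{-itH_0}g\|\to0\quad\text{as }t\to\infty,\ R/t\to0,\qquad g\in L^2(X).
\end{equation}
Complex conjugation exchanges $W_+$ and $W_-$, so we only consider $W_+$. Finally, the kernel of $e^{-H}$ is dominated by a multiple of that of $e^{-H_0}$, and the heat kernel of $X$ at a fixed time is bounded. Thus for bounded intervals $I$ and $R\geq1$,
\begin{equation}\label{HS}
\|\one_{r\leq R}\one_I(H)\|_{\rm HS}^2\leq C_IR^d.
\end{equation}

\section{The wave operators when $V$ decays fast}
We use Agmon's theorem \cite{Ag}: for $s>1/2$, the operator $\cjg y\cjd^{-s}(\Delta_{\rr^d}-\zeta)^{-1}\cjg y\cjd^{-s}:L^2\to H^2$ extends norm continuously from $\{\pm{\rm Im}\,\zeta>0\}$ to $\{\pm{\rm Im}\,\zeta\geq0,\ \zeta\neq0\}$.
\begin{lem}\label{barrier}
Let $1/2<s<1$ and $0<t<2s-1$. For $\ell\geq2$ and $\zeta\notin[0,\infty)$,
\[\|r^{-s}(\Delta_\ell-\zeta)^{-1}r^{-s}\|\leq C|\zeta|^{s-1}\ell^{-t}.\]
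\end{lem}
\begin{proof}
Since $\ell\geq2$, we have $d\geq2$. Let $s_0\in(1/2,1)$. By duality and interpolation, Agmon's operator with weight $s_0$ is bounded from $H^{-1}$ to $H^1$, uniformly for $|\zeta|=1$. Hardy's inequality allows us to replace $\cjg y\cjd^{-s_0}$ by $r^{-s_0}$, and scaling gives
\begin{equation}\label{agmon}
\|r^{-s_0}(\Delta_\ell-\zeta)^{-1}r^{-s_0}\|\leq C|\zeta|^{s_0-1}.
\end{equation}

Next we argue as in \cite[\S2]{BPST}. The operator $\Delta_\ell$ is equivalent to $-\pl_r^2+c/r^2$ on $L^2(dr)$, with $c=(\ell+\frac{d-1}2)(\ell+\frac{d-3}2)\geq\ell^2/2$. Write $\zeta=k^2$ with ${\rm Im}\,k>0$. Let $u=(\Delta_\ell-\zeta)^{-1}f$ with $f\in C_0^\infty(0,\infty)$, and put $g=u'-iku$. Then $-g'-ikg+cu/r^2=f$. Multiply by $r\bar g$, take real parts and integrate. There are no boundary terms, since $u=O(r^{\ell+(d-1)/2})$ at $0$ and $u$ decays exponentially. We obtain
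\[\int_0^\infty\Big(\frac12+r\,{\rm Im}\,k\Big)\Big(|g|^2+c\frac{|u|^2}{r^2}\Big)dr={\rm Re}\int_0^\infty rf\bar g\,dr.\]
Hence $c\|u/r\|^2\leq\|rf\|^2$, that is, $\|r^{-1}(\Delta_\ell-\zeta)^{-1}r^{-1}\|\leq\sqrt2/\ell$. Interpolate this with \eqref{agmon}, choosing $s_0$ so that $s=(1-t)s_0+t$.
\end{proof}

Under the hypothesis of Theorem \ref{th1}, fix $s$ with $\frac{p+1}{p+2}<s<\min(1,\alpha/2)$. Then $p(1-s)<2s-1$, so we can choose $a>p$ and $t$ with $a(1-s)<t<2s-1$. For $\delta>0$ consider the compact set
\[\mc G_\delta:=\{|\la|\leq1/\delta;\ |\la-\tau|\geq\delta(1+\ell)^{-a}\text{ for all }\ell\text{ and }\tau\in\mc T_\ell\}.\]
Summing \eqref{count} over dyadic ranges of $\ell$ shows that $[-E,E]\setminus\mc G_\delta$ has measure $O(\delta)$ as $\delta\to0$. Thus $\bigcup_\delta\mc G_\delta$ has full measure. Put $\rho=\cjg r\cjd^{-s}$ and $R_0(\zeta)=(H_0-\zeta)^{-1}$.
\begin{prop}\label{lap}
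The operator $Q(\zeta)=\rho R_0(\zeta)\rho$ extends norm continuously to $\mc G_\delta+i[0,1]$.
\end{prop}
\begin{proof}
This holds on each channel by Agmon's theorem. The norm on the channel $(\ell,m,b)$ is $O(\ell^{a(1-s)-t})$ for $\ell\geq2$ by Lemma \ref{barrier}, and it is $O(|b|^{-2})$ for large $b$. So the sum over channels converges uniformly in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We follow the stationary method \cite{KK,Ya3}. Fix $\delta$, and put $V_1=V\one_{r>R}$ and $U=\rho^{-2}V_1$. Since $2s<\alpha$, we can take $R$ so large that $\|UQ\|\leq1/2$ on $\mc G_\delta+i[0,1]$. Let $H_1=H_0+V_1$, with resolvent $R_1$ and wave operator $W_1=W_+(H_1,H_0)$. For $f\in L^2$,
\[R_1(\zeta)\rho f=R_0(\zeta)\rho\,\phi(\zeta),\qquad\phi(\zeta):=(1+UQ(\zeta))^{-1}f,\]
and $\phi$ is continuous on $\mc G_\delta+i[0,1]$.

We claim that $\psi:=\one_{\mc G_\delta}(H_1)P_{\rm ac}(H_1)\rho f$ lies in $\Ran W_1$. Given $\eta>0$, split $\mc G_\delta$ into finitely many Borel sets $\Sigma_i$ on which $\phi$ is within $\eta$ of a constant vector $\phi_i$, and put $g=\sum_i\one_{\Sigma_i}(H_0)\rho\phi_i$. By Plancherel's formula,
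\[\|\psi-W_1g\|^2=\lim_{\eps\to0^+}\int_\rr\frac\eps\pi\|R_1(\la+i\eps)\psi-R_0(\la+i\eps)g\|^2d\la.\]
Recall that $\frac\eps\pi\|R_j(\la+i\eps)u\|^2$ is the Poisson integral of the spectral measure of $u$. It converges almost everywhere to the density of the absolutely continuous part, and it converges in $L^1$ if the measure is absolutely continuous. This is the case for $\psi$ and $g$, so by Fatou's lemma the limit above is at most the integral of the pointwise upper limit.

That upper limit vanishes almost everywhere outside $\mc G_\delta$. For almost every $\la\in\Sigma_i$, it is unchanged if $\psi$ and $g$ are replaced by $\rho f$ and $\rho\phi_i$. It then equals
\[\limsup_{\eps\to0^+}\frac\eps\pi\|R_0(\la+i\eps)\rho(\phi(\la+i\eps)-\phi_i)\|^2\leq\frac1\pi\|Q(\la+i0)\|\,\eta^2.\]
Since $\Ran W_1$ is closed, the claim follows. The vectors $\rho f$ are dense, so $\Ran W_1$ contains the range of $\one_{\mc G_\delta}(H_1)P_{\rm ac}(H_1)$.

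The operators $H$ and $H_1$ have the same domain, and $\one_I(H)(H-H_1)\one_I(H_1)$ is trace class for bounded $I$ by \eqref{HS}. By Birman's theorem \cite[Th.~XI.10]{RS}, $W_+(H,H_1)$ exists and is complete. The chain rule now shows that $\Ran W_+$ contains the range of $\one_{\mc G_\delta}(H)P_{\rm ac}(H)$. Let $\delta\to0$.
\end{proof}

\section{The wave operators when $\theta$ is Liouville}
We now prove Theorem \ref{th3}. Here $d=2p+2N$ and $H_0=\Delta_y+D_z^2$. The orthogonal complement of $\Ran W_+$ in the absolutely continuous subspace reduces $H$. It is therefore enough to show that a vector $\psi$ in it, with bounded and compactly supported spectral density, must vanish. Put $\psi_t=e^{-itH}\psi$.

Fix $B\geq8$ with $B(\alpha-1)>1$, and set
\[R=q^B,\qquad T=R^{d+1},\qquad M=R^{d+2}.\]
Since $\kappa(\theta)=0$, we can let $q\to\infty$ along a sequence with $|q\theta|_\zz\leq1/(qM)$. Write $[F]^2=T^{-1}\int_T^{2T}\|F(t)\|^2dt$.

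\subsection{The state is far away and not too slow}
As $\psi$ has bounded spectral density, Plancherel's formula gives $\int\|K\psi_t\|^2dt\leq C\|K\|^2_{\rm HS}$ for every Hilbert-Schmidt operator $K$. By \eqref{HS}, uniformly in $s\in\rr$,
\begin{equation}\label{far}
[\one_{r\leq R}\psi_{t-s}]+[V\psi_{t-s}]\leq CR^{-1/2}.
\end{equation}
\begin{lem}\label{notslow}
We have $[\one_{|D_y|\leq2/q}\psi_t]\to0$.
\end{lem}
\begin{proof}
Let $\Pi$ be the projection onto the Fourier modes $|m|\leq M$ in $\varphi$. If $u\in C_0^\infty(X)$, then $u_t=e^{-itH}u$ satisfies $\|\nabla u_t\|\leq C$, and hence $\|ru_t\|\leq C\cjg t\cjd$. Cutting at $r=R^{d+3/2}$ and using $|\pl_\varphi u_t|\leq r|\nabla u_t|$, we get $\|(1-\Pi)u_t\|\leq CR^{-1/2}$ for $|t|\leq2T$. By density, $[(1-\Pi)\psi_t]\to0$. Also $\|\one_{H_0>E}\psi_t\|\leq C/E$. So it suffices to show, for fixed $E$, that $[S\psi_t]\to0$, where $S$ is the product of the commuting projections $\Pi$, $\one_{|D_y|\leq2/q}$ and $\one_{H_0\leq E}$.

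If $|m|\leq M$, then by \eqref{quant} each $b$ is within $q^{-2}$ of $q^{-1}\zz$. Thus the spectrum of $H_0$ on $\Ran S$ lies in $O(q)$ intervals of length $O(q^{-2})$. Choose a smooth $f$ equal to $1$ on these, with support of measure $O(1/q)$ and with $f^{(i)}=O(q^{2i})$ for $i\leq2$. Then $\|f(H)\psi\|\leq Cq^{-1/2}$. Duhamel's formula and \eqref{far} give
\[[(f(H)-f(H_0))\psi_t]\leq CR^{-1/2}\int|s\hat f(s)|ds\leq CR^{-1/2}\|f'\|_{H^1}\leq Cq^{-1/2}.\]
Since $\|S\psi_t\|\leq\|f(H_0)\psi_t\|$, the lemma follows.
\end{proof}

\subsection{Incoming and outgoing parts}
We use the decomposition of Enss \cite{En}, keeping track of $q$. Let $0\leq h\leq1$ be a radial function supported in $1/q\leq|\eta|\leq2q$, equal to $1$ for $2/q\leq|\eta|\leq q$, and with $\pl^\beta h=O(q^{|\beta|})$. Split $\{r>R\}$ into a fixed number of conic pieces $C_i$ on which $|y/r-e_i|\leq1/4$, with $|e_i|=1$. Take smooth $g_\pm$ with $g_++g_-=1$ and $g_\pm(x)=0$ for $\pm x<-1/4$. Define
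\[P_\pm=\sum_ih(D_y)\,g_\pm(e_i\cdot D_y/|D_y|)\,\one_{C_i},\]
acting for each fixed $z\in[0,2\pi)$. These operators are uniformly bounded. By \eqref{far}, Lemma \ref{notslow} and the bound on $\|H_0\psi_t\|$,
\begin{equation}\label{decomp}
[(1-P_+-P_-)\psi_t]\to0.
\end{equation}

Let $\pm t\geq0$ and $|y|\leq(R+|t|/q)/4$. The kernel of $e^{-it\Delta_y}P_\pm$ is a sum of oscillatory integrals with phase $(y-y')\cdot\eta-t|\eta|^2$. On their supports $\pm y'\cdot\eta\geq-|y'||\eta|/2$, so
\[|y-y'-2t\eta|\geq\Lambda/4,\qquad\Lambda:=|y'|+|t|/q\geq q^2.\]
Each integration by parts gains a factor $Cq/\Lambda\leq C\Lambda^{-1/2}$, so the kernel is $O(\Lambda^{-\infty})$. Since $e^{-itD_z^2}$ commutes with $r$, we deduce
\begin{equation}\label{enss}
\|\cjg r\cjd^{-\alpha}e^{-itH_0}P_\pm\|\leq C(R+|t|/q)^{-\alpha},\qquad\pm t\geq0.
\end{equation}
Integrating in $t$ gives
\[\sup_{\pm t\geq0}\|(e^{itH}e^{-itH_0}-1)P_\pm\|\leq CqR^{1-\alpha}\to0.\]
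Uniformly in $t\geq0$, we therefore have
\[P_+^*\psi_t=P_+^*(1-W_+^*)\psi_t\to0,\qquad P_-^*\psi_t-P_-^*e^{-itH_0}\psi\to0.\]
Moreover $P_-^*e^{-itH_0}\psi\to0$ uniformly in $t\geq0$, by the adjoint of \eqref{enss} and density. Pairing with $\psi_t$ and using \eqref{decomp}, we find $\psi=0$. This proves Theorem \ref{th3}.\qed

\section{Approximate eigenfunctions when $\theta$ is Diophantine}
From now on we work under the hypotheses of Theorem \ref{th2}.

\subsection{Coordinates and scales}
Write $|y_i|=r\omega_i$ with $\omega\in S^{p+N-1}$, and let $\vartheta_i=\arg y_{p+i}$ for $1\leq i\leq N$. All our functions are supported where $\omega$ is near a fixed point with positive coordinates. Conjugation by the square root of the volume density turns $H_0$ into
\[P=-\pl_r^2-\pl_z^2+\frac1{r^2}\Big(\Delta_\omega-\sum_{i=1}^p\omega_i^{-2}\pl_{\varphi_i}^2-\sum_{i=1}^N\omega_{p+i}^{-2}\pl_{\vartheta_i}^2+c(\omega)\Big),\]
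with $c$ smooth, acting on $L^2(dr\,d\omega\,d\varphi\,d\vartheta\,dz)$. We denote by $\|\cdot\|_\perp$ the $L^2$ norm at fixed $r$. By the method of characteristics, there are a neighbourhood $\mc O$ of our fixed point, a constant $c_0>0$ and a smooth real function $\Xi(\omega,\xi)$ on a neighbourhood of $\overline{\mc O}\times\{|\xi|\leq c_0\}$ such that
\[|\nabla_\omega\Xi|^2+\sum_{i=1}^p\xi_i^2/\omega_i^2=1.\]

Choose $\kappa<\kappa(\theta)$ and $n$ with $2<n<\min(N,2\kappa+2)$ and $\alpha<2n/(n+2)$. Put $\sigma=2^{-N/n}<1/2$, and for a small $\eps>0$ define
\[\begin{gathered}
w_j=\sigma^j,\qquad\delta_j=2^{-Nj}=w_j^n,\qquad K_j=w_j^{-\eps},\\
R_j=K_j^7w_j^{-\frac{n+2}2},\qquad v_j=K_j^{-6}w_j^{\frac{n-2}2},\\
T_j=R_j/v_j,\qquad L_j=K_j^{-4}R_j,\qquad\ell_j=K_j^{-7}R_jv_j.
\end{gathered}\]
These are geometric sequences, with $R_j$ increasing and $v_j$ decreasing. We often drop the index $j$. All constants are independent of $j$, and we only consider $j\geq j_0$ with $j_0$ large. We have
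\begin{equation}\label{scales}
Rvw^2=K,\qquad\delta T=K^{13}.
\end{equation}
Since $n-2<2\kappa$ and $\alpha<2n/(n+2)$, we can fix $\eps$ so small that
\begin{equation}\label{scales2}
Rv\geq K^{27},\qquad\ell^{-\kappa}=o(K^{-14}v^2),\qquad\delta\leq R^{-\alpha}.
\end{equation}
In particular $\delta^2/v^2=K^{26}/R^2\leq(KT)^{-1}$.

Let $\tau(r)$ be the continuous function with $\tau(R_0)=0$ and slope $1/(2v_j)$ on $[R_j,R_{j+1}]$. Let $\tau_j$ be the affine function agreeing with $\tau$ on this interval, and put $t_j=\tau(R_j)$. Both $t_j$ and $t_{j+1}-t_j$ are comparable to $T_j$.

Identify $\{0,1\}^N$ with $\{0,\dots,2^N-1\}$. To each word $\nu$ of length $j$ in this alphabet we attach an interval $J_\nu$ of length $\delta_j$ and a cube $Q_\nu$ of side $w_j$, starting from $[1,2]$ and $[0,1]^N$. The intervals $J_{\nu e}$ are the $2^N$ equal parts of $J_\nu$, in increasing order. If $Q_\nu=c_\nu+w_j[0,1]^N$, then $Q_{\nu e}$ is its image under the homothety of ratio $\sigma$ centred at the corner $\vartheta_{\nu e}:=c_\nu+w_je$. The cubes of a given level are disjoint.

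\subsection{Free beams}
Let $\nu$ have length $j$. In this subsection $R_j\leq r\leq R_{j+1}+(2^N+1)L_j$. Let $\la_\nu$ be the left endpoint of the parent interval of $J_\nu$. By Lemma \ref{dense} and \eqref{scales2}, we can choose $m\in\zz^p$ and $b>0$ satisfying \eqref{quant} and
\[|m|\leq c_0\ell,\qquad|\la_\nu-b^2-v^2|\leq K^{-14}v^2.\]
We make the same choice for all words with the same parent. Define
\[S_\nu=\int_{R_j}^r\big(\la_\nu-b^2-\ell^2/r'^2\big)^{1/2}dr'+\ell\,\Xi(\omega,m/\ell)+m\cdot\varphi+bz.\]
Then $e^{iS_\nu}$ is well defined on the quotient, and
\begin{equation}\label{eik}
\begin{gathered}
|\nabla S_\nu|^2=\la_\nu,\qquad\pl_rS_\nu=v(1+O(K^{-14})),\\
\pl_r^2S_\nu=O(K^{-14}/T),\qquad|\nabla_\omega S_\nu|+|\Delta_\omega S_\nu|=O(\ell).
\end{gathered}
\end{equation}
For $\la=\la_\nu+O(\delta)$ we put
\[E_{\nu,\la}=(2v)^{-1/2}\exp\big(iS_\nu+i(\la-\la_\nu)\tau_j(r)\big).\]

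Let $\mc S$ be the class of smooth functions $B(r,\omega,\vartheta)$, supported where $\omega\in\mc O$ and $\vartheta$ lies in a cube of side $O(w)$, whose derivatives of order at most two satisfy
\[|\pl_r^i\pl_\omega^\beta\pl_\vartheta^{\beta'}B|\leq Cw^{-N/2}(K^{13}/R)^iK^{|\beta|}(K/w)^{|\beta'|}.\]
We write $O_*(\eta)$ for a function with such a support which is bounded by $C\eta\,v^{-1/2}w^{-N/2}$. Its $L^2$ norm on a shell of thickness $D$ is $O(\eta(D/v)^{1/2})$.
\begin{lem}\label{carrier}
For $B\in\mc S$ we have
\[\begin{gathered}
(P-\la)(E_{\nu,\la}B)=E_{\nu,\la}\,\mc PB+O_*\big((KT)^{-1}\big),\\
\mc P:=-2iv\pl_r-r^{-2}\sum_i\omega_{p+i}^{-2}\pl_{\vartheta_i}^2.
\end{gathered}\]
\end{lem}
\begin{proof}
Expand the left side using \eqref{eik}. The terms multiplying $E_{\nu,\la}$, other than $\mc PB$, are as follows. The terms $(\la-\la_\nu)(\pl_rS_\nu/v-1)B$ and $-2i(\pl_rS_\nu-v)\pl_rB$ have size $K^{-14}K^{13}/T$ relative to $w^{-N/2}$. Those containing $\pl_r^2S_\nu$ or derivatives of $S_\nu$ in $\omega$ have size at most $K^{-14}/T+K\ell/R^2\leq CK^{-6}/T$. The remaining ones come from applying $-\pl_r^2+r^{-2}(\Delta_\omega+c)$ to $e^{i(\la-\la_\nu)\tau_j}B$, and have size $K^{26}/R^2$.
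\end{proof}

Fix nonnegative $\chi_1\in C_0^\infty(\mc O)$ and $\chi_2\in C_0^\infty((0,1)^N)$, not identically zero. Let $s(r)$ be the affine function of $1/r$ with $s(R_j)=w_{j-1}$ and $s(R_{j+1})=w_j$. Let $e$ be the last letter of $\nu$, put $Y=\vartheta-\vartheta_\nu$, and define
\[A_\nu=\chi_1(\omega)\,s^{-N/2}\chi_2(Y/s+e)\,e^{i\phi_\nu},\qquad\phi_\nu=\frac{vr^2s'}{2s}\sum_i\omega_{p+i}^2Y_i^2.\]
We normalize $\chi_1$ so that $\|A_\nu\|_\perp=1$. The beam $A_\nu$ contracts from the parent cube to $Q_\nu$, in the sense that
\begin{equation}\label{match}
|A_\nu|=|A_{\nu e'}|=\chi_1(\omega)\,w_j^{-N/2}\chi_2\big((\vartheta-c_\nu)/w_j\big)\quad\text{at }r=R_{j+1}
\end{equation}
for every letter $e'$. By \eqref{scales}, $\phi_\nu=O(K)$. Thus $A_\nu\in\mc S$, with the better bound $\pl_rA_\nu=O(w^{-N/2}K/R)$. Since $r^2s'$ is constant, one checks that
\[\begin{gathered}
2v\pl_r\phi_\nu+r^{-2}\sum_i\omega_{p+i}^{-2}(\pl_{\vartheta_i}\phi_\nu)^2=0,\\
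\Big(\pl_r+\frac{s'}s\,Y\cdot\pl_\vartheta+\frac{Ns'}{2s}\Big)|A_\nu|=0.
\end{gathered}\]
These are the eikonal and transport equations for $\mc P$. What remains of $\mc PA_\nu$ is the term $-e^{i\phi_\nu}r^{-2}\sum_i\omega_{p+i}^{-2}\pl^2_{\vartheta_i}|A_\nu|$, of relative size $(Rw)^{-2}=(KT)^{-1}$. For $\la$ in the interior of $J_\nu$ we set $u_{j,\la}:=E_{\nu,\la}A_\nu$, and we have shown that
\begin{equation}\label{free}
(P-\la)u_{j,\la}=O_*\big((KT)^{-1}\big),\qquad\pl_ru_{j,\la}=iv\,u_{j,\la}+O_*(v/K).
\end{equation}

\subsection{Passing from one level to the next}
Let $\Sigma_j$ be the set of $\la\in[1,2]$ at distance at least $K_j^{-2}\delta_{j+1}$ from the endpoints of all intervals of level $j+1$.
\begin{prop}\label{convert}
There is a real smooth potential $V$, with $\nabla^kV=O(\cjg r\cjd^{-\alpha})$ for all $k$, which has the following property. For $j\geq j_0$ and $\la\in\Sigma_j$ there are a smooth function $\tilde u_{j,\la}$ on $\{R_j\leq r\leq R_{j+2}\}$ and a number $\gamma_j(\la)$ of modulus one, both smooth in $\la$, such that:

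\emph{(i)} $\tilde u_{j,\la}=u_{j,\la}$ for $r\leq R_{j+1}$, and $\tilde u_{j,\la}=\gamma_j(\la)u_{j+1,\la}$ for $r\geq R_{j+1}+(2^N+1)L_j$. On the shell in between, $\tilde u_{j,\la}$ has norm $O(K^{-2}T^{1/2})$.

\emph{(ii)} On $\{R_j+2^NL_{j-1}\leq r\leq R_{j+2}\}$, the function $(P+V-\la)\tilde u_{j,\la}$ has norm $O(K^{-1}T^{-1/2})$.

\emph{(iii)} $|\gamma_j'(\la)|\leq CK^{-4}T$.
\end{prop}
\begin{proof}
Fix $\nu$ of length $j$. Write $E_\la=E_{\nu,\la}$, $S=S_\nu$, and let $E'_\la$, $S'$, $\la'$, $v'$ be the corresponding objects shared by all the words $\nu e$. Thus $\la'$ is the left endpoint of $J_\nu$. For $\la\in J_\nu$, put
\[x=\frac{r-R_{j+1}}L,\qquad\xi=\frac{\la-\la'}{\delta_{j+1}}\in[0,2^N],\qquad\Omega=\delta_{j+1}L\Big(\frac1{2v'}-\frac1{2v}\Big).\]
Then $\Omega$ is comparable to $K^9$, and
\begin{equation}\label{ratio}
E'_\la=(v/v')^{1/2}e^{i\Theta}e^{i\Omega\xi x}E_\la,\qquad\Theta:=S'-S-(\la'-\la_\nu)\tau_j.
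\end{equation}

\emph{The potential.} Let $\psi_e(\omega,\vartheta)$ be the value of $\phi_{\nu e}-\phi_\nu$ at $r=R_{j+1}$, and let $\zeta\in C_0^\infty(0,1)$ be the function of Lemma \ref{pulse}. Define
\[Z=\frac1L\sum_{e=0}^{2^N-1}\zeta(x-e)\,e^{i\Omega ex+i\psi_e},\qquad V_\nu=2\sqrt{vv'}\,\tilde\chi\,\big(Ze^{i\Theta}+\bar Ze^{-i\Theta}\big).\]
Here $\tilde\chi=\tilde\chi_1(\omega)\tilde\chi_2((\vartheta-c_\nu)/w_j)$, where $\tilde\chi_1\in C_0^\infty(\mc O)$ and $\tilde\chi_2\in C_0^\infty((0,1)^N)$ are real and equal to $1$ near the supports of $\chi_1$ and $\chi_2$. Let $V$ be the sum of the $V_\nu$ over all words of length at least $j_0$. The supports are disjoint.

We have $|V_\nu|\leq Cv\Omega/L\leq C\delta$. Derivatives of unit length do not increase this bound, since the coefficients of $d\Theta$ are bounded in the flat metric together with their derivatives, and since $K^{13}/R$ and $K/(Rw)$ are $O(1)$. By \eqref{scales2}, $V$ has the stated decay. For $0\leq x\leq2^N+1$ and $j$ large, \eqref{match} shows that $\tilde\chi=1$ on the supports of $A_\nu$ and the $A_{\nu e}$. So in the region of (ii) our beams meet no term of $V$ other than $V_\nu$.

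\emph{The resonant terms.} For $0\leq x\leq2^N$, we start from
\[u^0=A_\nu(a_1E_\la+a_2E'_\la),\]
where, for each $(\omega,\vartheta)$,
\begin{equation}\label{ode}
i\pl_ra_1=\bar Ze^{i\Omega\xi x}a_2,\qquad i\pl_ra_2=Ze^{-i\Omega\xi x}a_1,\qquad(a_1,a_2)|_{x=0}=(1,0).
\end{equation}
The flow of \eqref{ode} is unitary. On $e\leq x\leq e+1$ it is the flow of Lemma \ref{pulse} with parameter $\xi-e$, conjugated by
\begin{equation}\label{gauge}
{\rm diag}\big(1,e^{i\psi_e-i\Omega(\xi-e)e}\big).
\end{equation}
Hence $a_1$ and $a_2$ are polynomials of bounded degree in the $e^{\pm i\psi_e}$, whose coefficients are bounded and do not depend on $(\omega,\vartheta)$. Each derivative in $r$ costs $O(\Omega/L)=O(K^{13}/R)$. Thus $A_\nu a_1,A_\nu a_2\in\mc S$.

Apply Lemma \ref{carrier} at the levels $j$ and $j+1$. The terms containing $v\pl_rA_\nu$, $v'\pl_rA_\nu$ or $r^{-2}\pl_\vartheta^2$ are $O_*(K/T)$. By \eqref{ratio} and \eqref{ode}, the terms containing $\pl_ra_1$ and $\pl_ra_2$ cancel two of the four terms of $V_\nu u^0$. We are left with
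\[(P+V-\la)u^0=2\sqrt{vv'}A_\nu\big(Ze^{i\Theta}a_2E'_\la+\bar Ze^{-i\Theta}a_1E_\la\big)+O_*(K/T).\]

\emph{The nonresonant terms.} Each of the two explicit terms has the form $\delta v^{-1/2}e^{i\tilde S}B$, where $\tilde S$ is $2S'-S$ or $2S-S'$, and $B\in\mc S$ has compact support in $0<x<2^N$. By \eqref{eik},
\[\mu:=|\nabla\tilde S|^2-\la=2|\nabla(S'-S)|^2+O(\delta).\]
Since $v'/v$ is a constant less than $1$ and $\delta\leq K^{-14}v^2$, we have $\mu\geq cv^2$. The function $\mu$ depends only on $(r,\omega)$, and its derivatives with respect to $R\pl_r$ and $\pl_\omega$ are $O(v^2)$. Expanding as in Lemma \ref{carrier}, and using $|V|\leq C\delta$, we get
\[(P+V-\la)\big(\delta v^{-1/2}e^{i\tilde S}B/\mu\big)=\delta v^{-1/2}e^{i\tilde S}B+O_*(\delta^2/v^2).\]
We define $\tilde u_{j,\la}$ on $0\leq x\leq2^N$ by subtracting these two corrections from $u^0$. Then $\tilde u_{j,\la}=O_*(1)$, it agrees with $u_{j,\la}$ near $x=0$, and
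\begin{equation}\label{slab}
(P+V-\la)\tilde u_{j,\la}=O_*(K/T).
\end{equation}

\emph{The outgoing beam.} Let $\la\in J_{\nu e}\cap\Sigma_j$. Then $e<\xi<e+1$ and ${\rm dist}(\xi,\zz)\geq K^{-2}$. By Lemma \ref{pulse}, up to errors $O(K^6/\Omega)=O(K^{-3})$, the transfer matrix of \eqref{ode} is antidiagonal on $[e,e+1]$ and diagonal on the other unit intervals. The conjugations \eqref{gauge} do not affect the diagonal matrices. Therefore, for $x\geq2^N$,
\[(a_1,a_2)=\big(0,\gamma_j(\la)e^{i\psi_e}\big)+O(K^{-3}),\]
where $\gamma_j$ has modulus one, is independent of $(\omega,\vartheta)$, and satisfies $|\pl_\xi\gamma_j|\leq C\Omega$. This gives (iii).

By \eqref{match}, $A_\nu e^{i\psi_e}=A_{\nu e}$ at $x=0$. Across the shell these amplitudes vary by $O(w^{-N/2}KL/R)$. So on $2^N\leq x\leq2^N+1$,
\[|A_\nu a_1|+|A_\nu a_2-\gamma_jA_{\nu e}|\leq CK^{-3}w^{-N/2}.\]
On this interval we pass from $u^0$ to $\gamma_ju_{j+1,\la}$ by means of a fixed cutoff in $x$. The derivative of the cutoff contributes $O_*(K^{-3}v/L)=O_*(K/T)$ in Lemma \ref{carrier}, so \eqref{slab} still holds.

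The whole shell has $L/v=K^{-4}T$. This gives (i), and shows that the error in \eqref{slab} has norm $O(K^{-1}T^{-1/2})$. Outside the shell, (ii) follows from \eqref{free}.
\end{proof}

\section{A state which does not scatter}
We now complete the proof of Theorem \ref{th2}, with $V$ as in Proposition \ref{convert}. We identify $H$ with $P+V$.

\subsection{Wave packets}
Choose smooth functions $0\leq c_j\leq1$ supported in the interior of $\Sigma_j$, equal to $1$ on $[1,2]$ outside a set of measure $O(K_j^{-2})$, and with $|c_j'|\leq CK_j^2/\delta_j=CK_j^{-11}T_j$. Put
\[g_{j_0}=c_{j_0-1},\qquad g_{j+1}=\gamma_jc_jg_j.\]
Each $g_j$ vanishes near the endpoints of the intervals of level $j$. Since $K_j^{-4}T_j$ increases geometrically, Proposition \ref{convert}(iii) gives $|g_j'|\leq CK_j^{-4}T_j$. The functions $|g_j|\leq1$ decrease to a limit $g_\infty$. As $\sum K_j^{-2}<\infty$, this limit equals $1$ on a set of positive measure when $j_0$ is large. Define
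\[\Psi_j(t)=\one_{R_j\leq r\leq R_{j+1}}\int e^{-it\la}g_j(\la)\,u_{j,\la}\,d\la.\]
On each $J_\nu$, the function $e^{-i\la\tau_j(r)}u_{j,\la}$ is independent of $\la$, and its cross-sectional norm is $(2v_j)^{-1/2}$. Plancherel's formula thus gives, for $R_j\leq r\leq R_{j+1}$ and $s\in\rr$,
\begin{gather}
\int\cjg\Psi_j(t+s),\Psi_j(t)\cjd_\perp\,dt=\frac\pi{v_j}\int e^{-is\la}|g_j|^2d\la,\label{corr}\\
\int(t-\tau(r))^2\|\Psi_j(t)\|_\perp^2\,dt=\frac\pi{v_j}\|g_j'\|^2\leq\frac{CK^{-8}T^2}v.\label{loc}
\end{gather}
Hence the part of $\Psi_j$ in $\{|t-\tau(r)|\geq\eta T\}$ has space-time $L^2$ norm $O(\eta^{-1}K^{-4}T^{1/2})$. The same is true with $c_jg_j$ in place of $g_j$.

Let $I_j$ be the middle third of $[t_j,t_{j+1}]$.
\begin{prop}\label{limit}
There is $\Phi\in L^2(X_{\theta,N})$ such that
\[\frac1{|I_j|}\int_{I_j}\|e^{-itH}\Phi-\Psi_j(t)\|^2dt\leq CK_j^{-2}.\]
\end{prop}
\begin{proof}
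Fix $j$, and let $I$ be the convex hull of $I_j\cup I_{j+1}$. Choose a cutoff $\chi(r)$, with $\chi^{(i)}=O(R^{-i})$, which is supported in the interior of the region of Proposition \ref{convert}(ii) and equals $1$ whenever $\tau(r)$ is within $cT$ of $I$, for a fixed small $c>0$. Put
\[U(t)=\chi\int e^{-it\la}c_j(\la)g_j(\la)\,\tilde u_{j,\la}\,d\la.\]

We first estimate $(i\pl_t-H)U$ in $L^2(I\times X)$. By Plancherel's formula and Proposition \ref{convert}(ii), the term containing $(H-\la)\tilde u_{j,\la}$ is $O(K^{-1}T^{-1/2})$. The other term comes from $[P,\chi]=-2\chi'\pl_r-\chi''$. On the support of $\chi'$, the function $\tilde u_{j,\la}$ equals $u_{j,\la}$ or $\gamma_ju_{j+1,\la}$. By \eqref{free}, up to another error $O(K^{-1}T^{-1/2})$, the commutator acts there as multiplication by $-2iv_j\chi'$ or $-2iv_{j+1}\chi'$, which is $O(1/T)$. Since $|t-\tau(r)|\geq cT$ there, \eqref{loc} bounds this contribution by $O(K^{-4}T^{-1/2})$. As $|I|=O(T)$, Duhamel's formula and the Cauchy-Schwarz inequality give a vector $\Phi_j$ with
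\[\sup_{t\in I}\|U(t)-e^{-itH}\Phi_j\|\leq CK^{-1}.\]

Next, for $i=j$ and $i=j+1$,
\[\|U-\Psi_i\|_{L^2(I_i\times X)}\leq CK^{-1}T^{1/2}.\]
Indeed, the difference has three sources. Replacing $g_j$ by $c_jg_j$ costs $O(K^{-1}T^{1/2})$, because $\|(1-c_j)g_j\|=O(K^{-1})$. The shell in Proposition \ref{convert}(i) contributes $O(K^{-2}T^{1/2})$. In all other regions where $U$ and $\Psi_i$ differ we have $|t-\tau(r)|\geq cT$, and \eqref{loc} applies.

It follows that $e^{-itH}\Phi_j$ is within $CK_j^{-1}$ of $\Psi_i(t)$, in mean square over $I_i$, for $i=j,j+1$. Comparing $\Phi_j$ and $\Phi_{j+1}$ on $I_{j+1}$ gives $\|\Phi_{j+1}-\Phi_j\|\leq CK_j^{-1}$. We take $\Phi=\lim\Phi_j$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
We first compute the spectral measure of $\Phi$. Fix $s\in\rr$, and put $I_j'=I_j\cap(I_j-s)$. By Proposition \ref{limit},
\[\cjg e^{-isH}\Phi,\Phi\cjd=\lim_{j\to\infty}\frac1{|I_j'|}\iint_{t\in I_j'}\cjg\Psi_j(t+s),\Psi_j(t)\cjd_\perp\,dr\,dt.\]
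We may replace the domain $\{t\in I_j'\}$ by $\{\tau(r)\in I_j',\ t\in\rr\}$. Indeed, at a point of the symmetric difference, either $|t-\tau(r)|\geq K^{-2}T$, or $\tau(r)$ is within $K^{-2}T$ of an endpoint of $I_j'$. By \eqref{loc} and \eqref{corr}, both sets contribute $o(T)$. Using \eqref{corr} and $dr=2v_j\,d\tau$, we obtain
\[\cjg e^{-isH}\Phi,\Phi\cjd=2\pi\int e^{-is\la}g_\infty(\la)^2\,d\la.\]
So the spectral measure of $\Phi$ is $2\pi g_\infty^2\,d\la$, and $\Phi$ is a nonzero absolutely continuous vector for $H$.

On the other hand, $\Psi_j(t)$ is supported in $\{r\leq R_{j+1}\}$, and $R_{j+1}/t=O(v_j)\to0$ for $t\in I_j$. For any $g\in L^2$, Proposition \ref{limit} and \eqref{ballistic} therefore give
\[\cjg\Phi,W_+g\cjd=\lim_{j\to\infty}\frac1{|I_j|}\int_{I_j}\cjg\Psi_j(t),e^{-itH_0}g\cjd\,dt=0.\]
Thus $W_+$ is not complete, and by complex conjugation neither is $W_-$.\qed

\appendix
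\section{Adiabatic pulses and Diophantine approximation}
The first lemma is a case of the adiabatic theorem \cite{Ka}, with explicit dependence on the gap. Fix $\eta\in C_0^\infty(0,1)$ with $\eta\geq0$ and $\eta=1$ on $[1/3,2/3]$. Fix also a smooth real function $\varsigma$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$.
\begin{lem}\label{pulse}
For $\Omega\geq1$, put $\zeta(x)=\Omega\,\eta(x)\exp(i\Omega\int_0^x\varsigma)$. Let $\xi$ lie in a fixed bounded interval, with ${\rm dist}(\xi,\{0,1\})\geq g$ and $0<g\leq1$. The transfer matrix on $[0,1]$ of the system
\[ia_1'=\bar\zeta e^{i\Omega\xi x}a_2,\qquad ia_2'=\zeta e^{-i\Omega\xi x}a_1\]
equals $M(\xi)+O(\Omega^{-1}g^{-3})$. Here $M(\xi)$ is unitary and smooth in $\xi$, with $|\pl_\xi M|\leq C\Omega$. It is antidiagonal if $0<\xi<1$, and diagonal otherwise.
\end{lem}
\begin{proof}
Put $h=(\xi-\varsigma)/2$, and write $(h,\eta)=k(\cos\beta,\sin\beta)$ with $k>0$ and $0\leq\beta\leq\pi$. Then
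\[k\geq g/2,\qquad|k'|\leq C,\qquad|\beta'|\leq C/g,\qquad|\beta''|\leq C/g^2.\]
For a function $f$, let $D_f$ be the diagonal matrix with entries $\exp(\pm i\Omega\int_0^xf)$. The substitution $a=D_hc$ gives
\[ic'=\Omega\begin{pmatrix}h&\eta\\\eta&-h\end{pmatrix}c.\]
Let $O$ be the rotation of angle $\beta/2$, which diagonalizes this matrix. The substitution $c=OD_k^{-1}\tilde c$ leads to a system for $\tilde c$ whose matrix is antidiagonal, with entries $\pm\frac12\beta'\exp(\pm2i\Omega\int_0^xk)$. It preserves $|\tilde c|$, and one integration by parts gives
\[|\tilde c(1)-\tilde c(0)|\leq\frac C\Omega\sup\Big(\frac{|\beta'|}k+\Big|\Big(\frac{\beta'}k\Big)'\Big|+\frac{\beta'^2}k\Big)|\tilde c(0)|\leq\frac{C|\tilde c(0)|}{\Omega g^3}.\]
We take $M=D_h(1)O(1)D_k(1)^{-1}O(0)^{-1}$. At $x=0$ and $x=1$ we have $\beta\in\{0,\pi\}$, and the two values differ exactly when $0<\xi<1$. The bound on $\pl_\xi M$ follows from $|\pl_\xi h|,|\pl_\xi k|\leq1/2$.
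\end{proof}

The second lemma is a classical transference statement, see \cite[Chap.~V]{Ca}.
\begin{lem}\label{dense}
If $0<\kappa<\kappa(\theta)$ and $M$ is large, then every $x\in\rr$ is within $M^{-\kappa}$ of a number $a+m\cdot\theta$ with $a\in\zz$, $m\in\zz^p$ and $|m|\leq M$.
\end{lem}
\begin{proof}
Choose $\kappa<\kappa_1<\kappa_2<\kappa(\theta)$, and put $\delta=M^{-\kappa}$. Let $f_1$ and $f_2$ be smooth functions of integral one, supported in the unit balls of $\rr$ and $\rr^p$. By Poisson summation, with $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f$,
\[\sum_{a,m}f_1\Big(\frac{a+m\cdot\theta-x}\delta\Big)f_2\Big(\frac mM\Big)=\delta M^p\sum_{q\in\zz,\ \xi\in\zz^p}e^{-2\pi iqx}\hat f_1(\delta q)\hat f_2(M(\xi-q\theta)).\]
In the last sum, the term $(q,\xi)=(0,0)$ equals $1$. For any other term, either $\delta|q|\geq M^{\kappa_1-\kappa}$, or $M|\xi-q\theta|\geq cM^{1-\kappa_1/\kappa_2}$. These terms therefore add up to $O(M^{-\infty})$, and the left side is not zero.
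\end{proof}

\end{document}
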